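\documentclass[12pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}
\usepackage{hyperref}

\title[$F$-liftings from perfectoid towers]{A direct construction of $F$-liftings from perfectoid towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\phi{\varphi}
\def\epsilon{\varepsilon}
\def\bar{\overline}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{setting}[thm]{Setting}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{thm}

\begin{document}

\begin{abstract}
Let $R$ be a $p$-torsionfree ring cut out by homogeneous equations over the Witt vectors of a perfect field. Yamaguchi proved that $R/pR$ is $F$-liftable whenever a preperfectoid tower arises from $(R,(p))$. We give a short proof that does not manipulate the equations. The lifting is a subquotient of $R\times R_1$ in each degree, where $R_1$ is the first layer of the tower, and its Frobenius lift is given by one formula. The same proof applies without a grading when $p$ is a $p$-th power in $R_1$.
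\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Perfectoid towers, due to Ishiro--Nakazato--Shimomoto \cite{INS25}, are sequences of rings $R=R_0\to R_1\to\cdots$ that approximate a perfectoid ring. They have been constructed over complete log-regular local rings with perfect residue field \cite{INS25}, from suitable prisms \cite{Ish}, and over many rational double points \cite{Hay26b}. Yamaguchi \cite{Yam26} showed that they need not exist; see \cite{AC26} for an obstruction of a different kind.

Yamaguchi's general obstruction is $F$-liftability, that is, the existence of a flat lifting modulo $p^2$ that carries a lift of Frobenius. This is a restrictive condition, both for singularities \cite{Zda18,KT26} and for projective varieties \cite{AWZ21}. The purpose of this paper is to give a simpler proof of his main theorem \cite[Theorem 1.1]{Yam26}.

\begin{thm}[Theorem \ref{thm main}]\label{thm intro}
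Let $R=W(k)\llbracket x_1,\dots,x_n\rrbracket/(f_1,\dots,f_m)$ be $p$-torsionfree, where $k$ is a perfect field of characteristic $p>0$ and the $f_i$ are polynomials that are homogeneous for some positive weights on the variables. If some preperfectoid tower arises from $(R,(p))$, then the special fiber $R/pR$ is $F$-liftable.
\end{thm}

The proof in \cite{Yam26} works with the equations. It passes to a completion of $R_1$, derives a Jacobian congruence by Taylor expansion, and perturbs the $f_i$. It then obtains a Frobenius lift from Zdanowicz's criterion \cite{Zda18}, and proves flatness by analyzing the syzygies of the $f_i$.

We use none of these steps. The tower provides a map $t\colon R\to R_1$ and an identification $R_1/\pi R_1\cong R/pR$, where $\pi^p$ is a unit multiple of $p$. We consider pairs $(r,b)\in R\times R_1$ with the same image in $R/pR$. For such a pair, $t(r)-b^p$ is divisible by $\pi^p$, and the quotient obeys the rules of a $p$-derivation up to a unit. Taking homogeneous components removes the unit. This gives a Frobenius lift on a quotient of the ring of pairs, and the flatness of that quotient is read off from its definition. The argument needs only the axioms of a tower, and it also proves the following ungraded statement.

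\begin{cor}[Corollary \ref{cor root}]
Let $k$ be as above and let $R$ be any $p$-torsionfree $W(k)$-algebra. If a preperfectoid tower arises from $(R,(p))$ and $p$ is a $p$-th power in $R_1$, then $R/pR$ is $F$-liftable.
\end{cor}

Our construction builds on earlier ideas. The lifting is a Baer difference of $R/p^2R$ and the degree-zero part of the deformation $R_1/\pi^2R_1$. The idea of correcting $R/p^2R$ in this way, and of removing the unit by means of the grading, is Yamaguchi's, who implements it on the equations. Changing a lifting in order to kill the obstruction to lifting Frobenius goes back to Nori--Srinivas \cite[Appendix]{MS87}. The identities \eqref{eq sum} and \eqref{eq product} below are those of the $p$-derivations of Joyal \cite{Joy85} and Buium \cite{Bui95}, and a version weighted by a constant appears in \cite{DKRZ19}. What is new here is the description by pairs and the resulting proof.

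Section \ref{section prelim} fixes notation and recalls the definitions, and Section \ref{section proof} contains the proofs and an example. The explicit nonexistence results of \cite[Theorem 1.2]{Yam26} rest on separate arguments and are not treated here.

\section{Preliminaries}\label{section prelim}

\begin{notation}
Throughout, $k$ is a perfect field of characteristic $p>0$, and $\phi$ is the Frobenius automorphism of $W(k)$ or of $W_2(k)=W(k)/(p^2)$.
\begin{enumerate}
\item For a ring $R$, the image of $r\in R$ in $R/pR$ is written $\bar r$.
\item A \textit{completed graded ring} is the product $R=\prod_{e\ge0}[R]_e$ of the pieces of an $\N$-graded ring, with multiplication as for power series. We write $[r]_e$ for the component of $r$ in $[R]_e$. The quotient $R/pR=\prod_e[R]_e/p[R]_e$ is again a completed graded ring. For a completed graded $W(k)$-algebra, we require $W(k)$ to map into $[R]_0$.
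\item We put $C(X,Y):=\bigl((X+Y)^p-X^p-Y^p\bigr)/p\in\Z[X,Y]$. This polynomial is homogeneous of degree $p$.
\end{enumerate}
\end{notation}

In a completed graded ring, $[aa']_{d+e}=a[a']_e$ if $a$ is homogeneous of degree $d$. In characteristic $p$ we also have $a^p=\sum_e[a]_e^p$, and so $[a^p]_{pe}=[a]_e^p$. We use these rules without comment.

\subsection{Perfectoid towers}
A \textit{preperfectoid tower} is a system $R=R_0\xrightarrow{t_0}R_1\to\cdots$ satisfying axioms (a)--(d), (f) and (g) of \cite[Definitions 3.4 and 3.21]{INS25}; see also \cite[Section 3]{Hay26a}. Every perfectoid tower is preperfectoid. For a tower arising from $(R,(p))$, the axioms say the following about $t_0$.
\begin{itemize}
\item By (b) and (c), the induced map $\bar{t_0}\colon R/pR\to R_1/pR_1$ is injective, and the Frobenius of $R_1/pR_1$ equals $\bar{t_0}\circ F_0$ for a ring homomorphism $F_0\colon R_1/pR_1\to R/pR$.
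\item By (d) and (f), $F_0$ is surjective, and its kernel is generated by an element $\pi\in R_1$ with $\pi^pR_1=pR_1$.
\item By (g), the $p$-power torsion of $R_1$ is in bijection with that of $R$.
\end{itemize}
If $R$ is $p$-torsionfree, then so is $R_1$, and hence $p$ and $\pi^p$ differ by a unit. Taking $B=R_1$, $t=t_0$ and $\rho(b)=F_0(\bar b)$, we arrive at the following situation.

\begin{setting}\label{setting}
The rings $R$ and $B$ are $p$-torsionfree, and $A:=R/pR$. We are given ring homomorphisms $t\colon R\to B$ and $\rho\colon B\to A$, an element $\pi\in B$ and a unit $v\in B$ such that:
\begin{enumerate}
\item $p=v\pi^p$;
\item $\rho$ is surjective with kernel $\pi B$;
\item $t(r)\equiv b^p\pmod{\pi^pB}$ whenever $\bar r=\rho(b)$.
\end{enumerate}
\end{setting}

By (1), $\pi$ is a non-zero-divisor on $B$. By (2) and (3), $\rho(t(r))=\bar r^{\,p}$ for every $r\in R$.

\subsection{$F$-liftability}
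\begin{defn}[{\cite[Definition 1.1]{Zda18}}]
We call a $k$-algebra $A$ \textit{$F$-liftable} if $A\cong S/pS$ for a flat $W_2(k)$-algebra $S$ having a ring endomorphism $\psi$ that is compatible with $\phi$ on $W_2(k)$ and induces the Frobenius of $A$.
\end{defn}

Since $(p)$ is the only nonzero proper ideal of $W_2(k)$, a $W_2(k)$-module $M$ is flat if and only if the kernel of $p\colon M\to M$ is $pM$.

\section{Perfectoid towers and Frobenius lifts}\label{section proof}

We first construct the lifting under a normalization of $v$. We then check that this normalization can be achieved for homogeneous equations.

\begin{prop}\label{prop main}
In Setting \ref{setting}, assume that $R$ is a completed graded $W(k)$-algebra and that $[\rho(v)]_0=1$. Then $A$ is $F$-liftable.
\end{prop}

\begin{proof}
\noindent\textbf{Step 1: the ring $S$.}
For $e\ge0$, let
\[
E_e:=\{(r,b)\in[R]_e\times B\mid \bar r=\rho(b)\}.
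\]
Componentwise operations make $\bigoplus_eE_e$ a graded ring. It is a $W(k)$-algebra through $c\mapsto(c,t(\phi^{-1}(c)))\in E_0$. For $s=(r,b)\in E_e$, put $\bar s:=\bar r$. The map $s\mapsto\bar s$ sends $E_e$ onto $[A]_e$, with kernel $K_e:=p[R]_e\times\pi B$.

As $p$ and $\pi$ are non-zero-divisors, there is a well-defined additive map
\[
\theta\colon K_e\to[A]_e,\qquad \theta(pr,\pi b):=\bar r-[\rho(b)]_e.
\]
Let $N_e$ be its kernel. We have $\theta(sz)=\bar s\,\theta(z)$ for $s\in E_d$ and $z\in K_e$, so $\bigoplus_eN_e$ is an ideal. We obtain a completed graded $W(k)$-algebra
\[
S:=\prod_{e\ge0}E_e/N_e
\]
with a surjection of $W(k)$-algebras $S\to A$, whose kernel is $\prod_eK_e/N_e$.

\medskip
\noindent\textbf{Step 2: flatness.}
For $s=(r,b)\in E_e$ we have $ps=(pr,\pi\cdot\pi^{p-1}vb)$. Since $\rho(\pi^{p-1})=0$, this gives
\[
\theta(ps)=\bar s.
\]
Hence $ps\in N_e$ if and only if $s\in K_e$. Moreover $K_e=pE_e+N_e$: given $z\in K_e$, choose $s\in E_e$ with $\bar s=\theta(z)$, and then $z-ps\in N_e$. Therefore
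\[
\ker(p\colon S\to S)=\ker(S\to A)=pS.
\]
So $p^2S=0$, the ring $S$ is flat over $W_2(k)$, and $S/pS=A$. For $a\in A$, we may now write $pa\in S$ for $p$ times any preimage of $a$.

\medskip
\noindent\textbf{Step 3: the Frobenius lift.}
For $s=(r,b)\in E_e$, Setting \ref{setting} (3) allows us to define
\[
D(s):=\left[\rho\left(\frac{t(r)-b^p}{\pi^p}\right)\right]_{pe}\in[A]_{pe},
\qquad
\psi(s):=s^p+pD(s)\in[S]_{pe}.
\]
For $s'=(r',b')$, and for $(pr,\pi b)\in K_e$ in the last line, we have the following identities in $B$:
\begin{align*}
t(r+r')-(b+b')^p&=(t(r)-b^p)+(t(r')-b'^p)-\pi^pv\,C(b,b'),\\
t(rr')-(bb')^p&=t(r)\,(t(r')-b'^p)+b'^p\,(t(r)-b^p),\\
t(pr)-(\pi b)^p&=\pi^p\,(v\,t(r)-b^p).
\end{align*}
Divide by $\pi^p$, apply $\rho$, and take the component of degree $pe$, $p(d+e)$ and $pe$, respectively. Since $\rho(t(r))=\bar r^{\,p}$ and $[\rho(v)]_0=1$, we get
\begin{align}
D(s+s')&=D(s)+D(s')-C(\bar s,\bar{s'}) &&(s,s'\in E_e),\label{eq sum}\\
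D(ss')&=\bar s^{\,p}D(s')+\bar{s'}^{\,p}D(s) &&(s\in E_d,\ s'\in E_e),\label{eq product}\\
D(z)&=\bar r^{\,p}-[\rho(b)]_e^p=\theta(z)^p &&(z=(pr,\pi b)\in K_e).\label{eq kernel}
\end{align}

By \eqref{eq sum} and $(s+s')^p=s^p+s'^p+pC(s,s')$, the map $\psi$ is additive on each $E_e$. By \eqref{eq product} and $p^2S=0$, we have $\psi(ss')=\psi(s)\psi(s')$. By \eqref{eq kernel}, $\psi$ vanishes on each $N_e$. Also $\psi(1)=1$. Thus $\sum_es_e\mapsto\sum_e\psi(s_e)$ is a ring endomorphism of $S$, and by its definition it induces the Frobenius of $A$.

Finally, let $c\in W(k)$ be a Teichm\"uller representative. Then $\phi^{-1}(c)^p=c$, so $D(c)=0$ and $\psi(c)=c^p=\phi(c)$ in $S$. Such elements generate $W_2(k)$ additively, so $\psi$ is compatible with $\phi$.
\end{proof}

\begin{thm}\label{thm main}
Let $R=W(k)\llbracket x_1,\dots,x_n\rrbracket/(f_1,\dots,f_m)$ be $p$-torsionfree, where the $f_i$ are polynomials that are homogeneous for some positive weights on the variables. If some preperfectoid tower arises from $(R,(p))$, then $R/pR$ is $F$-liftable.
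\end{thm}

\begin{proof}
We may assume that $R\ne0$. The weights are positive, so the power series ring is the product of its homogeneous pieces, and so is the ideal generated by the finitely many $f_i$. Hence $R$ is a completed graded $W(k)$-algebra with $[A]_0=k$.

The tower places us in Setting \ref{setting}. Since $k$ is perfect, there is $c\in W(k)^\times$ with $\bar c^{\,p^2}=[\rho(v)]_0$. The unit $\epsilon:=t(c)$ satisfies $\rho(\epsilon)^p=[\rho(v)]_0$. After replacing $(\pi,v)$ by $(\epsilon\pi,\epsilon^{-p}v)$, we have $[\rho(v)]_0=1$, and Proposition \ref{prop main} applies.
\end{proof}

This completes the proof of Theorem \ref{thm intro}. The grading served only to remove the unit $v$, so it can be dropped when $v=1$.

\begin{cor}\label{cor root}
Let $R$ be any $p$-torsionfree $W(k)$-algebra. If a preperfectoid tower arises from $(R,(p))$ and $p$ is a $p$-th power in $R_1$, then $R/pR$ is $F$-liftable.
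\end{cor}

\begin{proof}
Let $\varpi\in R_1$ satisfy $\varpi^p=p$. Then $\bar{t_0}(\rho(\varpi))=\bar\varpi^{\,p}=0$. As $\bar{t_0}$ is injective, $\varpi=\pi b$ for some $b\in R_1$. Now $b^p=v$, so $b$ is a unit and we may replace $(\pi,v)$ by $(\varpi,1)$. Apply Proposition \ref{prop main} with $R$ concentrated in degree $0$.
\end{proof}

The following example shows that $S$ cannot in general be taken to be $R/p^2R$.

\begin{eg}
Give $x,y,z$ degree $1$, and let
\begin{align*}
R&:=W(k)\llbracket x,y,z\rrbracket/(xy-pz^2),\\
B&:=W(k)\llbracket\pi,X,Y,Z\rrbracket/(\pi^p-p,\ XY-\pi Z^2).
\end{align*}
Let $t$ be the $W(k)$-algebra map sending $x,y,z$ to $X^p,Y^p,Z^p$. Let $\rho$ send $\pi,X,Y,Z$ to $0,x,y,z$ and a coefficient $c$ to $\bar c^{\,p}$. Then Setting \ref{setting} holds with $v=1$.

The map $D$ vanishes on the pairs $(x,X)$, $(y,Y)$ and $(z,Z)$, and
\[
(x,X)(y,Y)=(pz^2,\pi Z^2)\in N_2.
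\]
Hence these pairs identify $S$ with $W_2(k)\llbracket x,y,z\rrbracket/(xy)$, and $\psi$ raises each variable to the $p$-th power. In contrast, $R/p^2R$ has no Frobenius lift. Applying one to the relation $xy=pz^2$ and dividing by $p$ would give $z^{2p}\in(x^p,y^p)$ in $k\llbracket x,y,z\rrbracket/(xy)$, which is false.
\end{eg}

\begin{thebibliography}{DKRZ19}

\bibitem[AC26]{AC26}
C.~Anghel and F.~Chindea, \emph{Geometric obstructions to lim Cohen--Macaulay sequences}, arXiv:2611.41725.

\bibitem[AWZ21]{AWZ21}
P.~Achinger, J.~Witaszek and M.~Zdanowicz, \emph{Global Frobenius liftability I}, J. Eur. Math. Soc. \textbf{23} (2021); arXiv:1708.03777.

\bibitem[Bui95]{Bui95}
A.~Buium, \emph{Differential characters of abelian varieties over $p$-adic fields}, Invent. Math. \textbf{122} (1995), 309--340.

\bibitem[DKRZ19]{DKRZ19}
T.~Dupuy, E.~Katz, J.~Rabinoff and D.~Zureick-Brown, \emph{Total $p$-differentials on schemes over $\Z/p^2$}, J. Algebra \textbf{524} (2019); arXiv:1712.09487.

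\bibitem[Hay26a]{Hay26a}
K.~Hayashi, \emph{A characterization of perfectoid towers in terms of conormal cones}, arXiv:2605.27279.

\bibitem[Hay26b]{Hay26b}
K.~Hayashi, \emph{Frobenius lifts on invariant subrings, with applications to rational double points and perfectoid towers}, arXiv:2611.33994.

\bibitem[INS25]{INS25}
S.~Ishiro, K.~Nakazato and K.~Shimomoto, \emph{Perfectoid towers and their tilts: with an application to the \'etale cohomology groups of local log-regular rings}, 2025; arXiv:2203.16400.

\bibitem[Ish26]{Ish}
R.~Ishizuka, \emph{Perfectoid towers generated from prisms}, 2026.

\bibitem[Joy85]{Joy85}
A.~Joyal, \emph{$\delta$-anneaux et vecteurs de Witt}, C. R. Math. Rep. Acad. Sci. Canada \textbf{7} (1985), 177--182.

\bibitem[KT26]{KT26}
T.~Kawakami and T.~Takamatsu, \emph{Frobenius liftability of isolated complete intersections}, arXiv:2610.18221.

\bibitem[MS87]{MS87}
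V.~B.~Mehta and V.~Srinivas, \emph{Varieties in positive characteristic with trivial tangent bundle}, with an appendix by M.~V.~Nori and V.~Srinivas, Compositio Math. \textbf{64} (1987), 191--212.

\bibitem[Yam26]{Yam26}
T.~Yamaguchi, \emph{Noetherian local rings without perfectoid towers}, arXiv:2610.32577.

\bibitem[Zda18]{Zda18}
M.~Zdanowicz, \emph{Liftability of singularities and their Frobenius morphism modulo $p^2$}, Int. Math. Res. Not. IMRN (2018); arXiv:1603.05104.

\end{thebibliography}

\end{document}
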